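\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Limit theorems for the dimension of Gibbs measures for skew expanding maps with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $C^2$ expanding skew product of the two-torus and the equilibrium state of a H\"older potential. We prove a functional limit theorem for the logarithm of the measure of small balls, with no assumption on the Lyapunov exponents. Leplaideur and Saussol had treated the case where the fibre exponent is the larger one.

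The limit is explicit and is not always Gaussian: the maximum of a Brownian motion can appear when the exponents are equal, and when the measure has dimension one. We exclude only certain maps preserving an irrational foliation, and we show that for these the theorem can fail under every normalization.

The proof reduces the problem to Birkhoff sums, by means of Fourier decay for the strong unstable slope and a self-improving bound on the measure of tubes. We end with an extension to higher dimension and a counterexample to the conjecture of Leplaideur and Saussol on Axiom A diffeomorphisms.
\end{abstract}

\noindent{\bf Keywords}: Gibbs measure, expanding maps, dimension, invariance principle, projections.

\tableofcontents

\section{Introduction}
\subsection{General background and motivations}

Let $\mu$ be the equilibrium state of a H\"older potential for a smooth expanding map, and let $\delta$ be its Hausdorff dimension. At a typical point, $\log\mu(B(z,\eps))$ is equivalent to $\delta\log\eps$. Leplaideur and Saussol \cite{LS} studied the next term through the process
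\[
N_\eps(t)=\frac{\log\mu(B(z,\eps^t))-t\delta\log\eps}{\sqrt{-\log\eps}},\qquad t\in[0,1],
\]
where $z$ has law $\mu$. They obtained a Gaussian limit for expanding skew products of $\T^d$ whose Lyapunov exponents increase strictly from the base to the last fibre. They also conjectured a Wiener limit for all Axiom A diffeomorphisms. We know of no later work removing their assumption on the exponents.

That assumption makes the strong unstable direction vertical, so that a ball is essentially a union of cylinders. Without it, an iterate of a ball is a thin tube whose direction depends on the past, and one faces a projection problem with overlaps. In such situations even the value of $\delta$ is recent. It was found by B\'ar\'any, Hochman and Rapaport \cite{BHR} for planar self-affine measures, and by Ren and Shen \cite{RS} for Weierstrass graphs. Li, Pan, Tong and Xu \cite{LPTX}, building on Wu \cite{Wu}, found it for Bernoulli measures on dominated non-integrable horseshoe repellers. These results determine $\log\mu(B(z,\eps))$ up to $o(|\log\eps|)$, whereas a limit law requires the precision $o(\sqrt{|\log\eps|})$.

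In this article we reach that precision on $\T^2$, whatever the exponents.

\subsection{Statement of the Main Theorem}
\subsubsection{The dynamics}

Let $T(x,y)=(f(x),g(x,y))$ be a $C^2$ map of $\T^2$ with $\beta:=\sup\|(DT)^{-1}\|<1$. Denote by $d_1$ and $d_2$ the degrees of $f$ and of $g(x,\cdot)$.

\begin{definition}
The map $T$ \emph{splits} if it preserves a $C^1$ line field which is nowhere vertical. It is \emph{exceptional} if it splits, but no such line field has all its integral curves closed.
\end{definition}

An exceptional map must have $d_1=d_2$ (Lemma~\ref{split}).

Let $\mu$ be the equilibrium state of a H\"older function $\varphi$, and let $h$ be its entropy. Put
\[
a=\log|f'|,\qquad b=\log|\partial_yg|,\qquad \lambda_1=\int a\,d\mu,\qquad\lambda_2=\int b\,d\mu .
\]
The projection $\nu$ of $\mu$ on the base is the equilibrium state of a H\"older function $\psi$ (Lemma~\ref{proj}). With $h_\nu$ its entropy, we set
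\[
\delta_1=\frac{h_\nu}{\lambda_1},\qquad\delta_2=\frac{h-h_\nu}{\lambda_2},\qquad
\phi_1=\psi+\delta_1a,\qquad\phi_2=\varphi-\psi+\delta_2b .
\]

\subsubsection{The Brownian motions}

Write $S_n\phi=\sum_{k<n}\phi\circ T^k$. For finitely many H\"older functions $\phi$, the processes $n^{-1/2}S_{\lfloor nu\rfloor}(\phi-\int\phi\,d\mu)$ converge jointly in distribution to a possibly degenerate vector Brownian motion \cite{MN}. We denote its components by $\B_\phi(u)$. They depend linearly on $\phi$, and $\B_\phi=0$ exactly when $\phi$ is cohomologous to a constant. Processes converge in the Skorohod space $\mathcal D([0,1])$, see \cite{Bil}.

\subsubsection{Main result and corollaries}

\begin{main}
Let $T$ be a $C^2$ expanding skew product of $\T^2$ and let $\mu$ be the equilibrium state of a H\"older potential. If $\lambda_1\ge\lambda_2$, assume that $T$ is not exceptional. Then $N_\eps$ converges in distribution to a continuous process $Z$, which vanishes identically if and only if $\mu$ is absolutely continuous. The limit is as follows.
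\begin{enumerate}
\item If $\lambda_1<\lambda_2$, then $\delta=\delta_1+\delta_2$ and $Z(t)=\B_{\phi_1}(t/\lambda_1)+\B_{\phi_2}(t/\lambda_2)$.
\item If $\lambda_1>\lambda_2$ and $T$ does not split, then
\[
\begin{array}{lll}
\delta=h/\lambda_2,& Z(t)=\B_{\varphi+\delta b}(t/\lambda_2)&\text{if }h<\lambda_2,\\[3pt]
\delta=1,& Z(t)=\max_{t/\lambda_1\le u\le t/\lambda_2}\B_{\varphi+b}(u)&\text{if }h=\lambda_2,\\[3pt]
\delta=1+(h-\lambda_2)/\lambda_1,\quad& Z(t)=\B_{\varphi+b+(\delta-1)a}(t/\lambda_1)&\text{if }h>\lambda_2.
\end{array}
\]
\item If $\lambda_1=\lambda_2=\lambda$, and either $T$ does not split or $\B_{a-b}=0$, then $\delta=h/\lambda$ and
\[
Z(t)=\B_{\phi_1+\phi_2}(t/\lambda)-\min(\delta_1,1-\delta_2)\max_{0\le u\le t/\lambda}\B_{a-b}(u).
\]
\item In the remaining cases the closed integral curves are the fibres of a second skew product structure for $T$. If $\lambda_1>\lambda_2$, item 1 holds for that structure. If $\lambda_1=\lambda_2=\lambda$, and $\delta_1'$ is the analogue of $\delta_1$ for that structure, then $\delta=h/\lambda$ and
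\[
Z(t)=\B_{\phi_1+\phi_2}(t/\lambda)-(\delta_1'-\delta_2)\max\big(0,\B_{a-b}(t/\lambda)\big).
\]
\end{enumerate}
\end{main}

Item 1 is the case of \cite{LS}; see however Remark~\ref{wiener} on the nature of its limit. No domination or transversality is assumed in the other items. In item 2 we determine $\log\mu(B(z,\eps))$ almost surely up to $O(\log|\log\eps|)$ (Proposition~\ref{maxformula}).

\begin{corollary}[Distinct degrees]
If $d_1\ne d_2$, then $N_\eps$ converges for every H\"older potential.
\end{corollary}

In the setting of \cite{LS}, a singular measure gives mass at most $\eps^\delta$ to asymptotically one half of the balls. This balance can be broken.

\begin{corollary}[Proportion of light balls]\label{light}
If $T$ does not split and $h=\lambda_2<\lambda_1$, then
\[
\mu\{z:\mu(B(z,\eps))\le\eps^\delta\}\longrightarrow\frac1\pi\arcsin\sqrt{\lambda_2/\lambda_1}.
\]
The map $(4x,\,2y+\frac1{10}\cos2\pi x)$ has such measures, and for them the limit is $1/4$.
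\end{corollary}

The exceptional maps cannot be included in the Main Theorem.

\begin{theorem}[No rate for exceptional maps]\label{norate}
For $s\in[0,1]$ let
\[
T_s(x,y)=\Big(2x+\tfrac1{20}\sin2\pi x,\ 2y-\tfrac s{20}\sin2\pi x\Big).
\]
There are equilibrium states $\mu_s$ of H\"older potentials, with $\lambda_1>\lambda_2$, having the following property. Let $\varkappa(\ell)=o(\ell)$ be any positive function. For a residual set of $s$ and every $\delta\in\R$, the variables $(\log\mu_s(B(z,e^{-\ell}))+\delta\ell)/\varkappa(\ell)$ are not tight as $\ell\to\infty$.
\end{theorem}

\subsection{Steps of the proof and structure of the paper}

Put $L=-\log\eps$ and $\Xi(\ell)=\log\mu(B(z,e^{-\ell}))+\delta\ell$, so that $N_\eps(t)=\Xi(tL)/\sqrt L$. As in \cite{LS}, we first express $\Xi$ through Birkhoff sums and then apply the invariance principle (Section~\ref{s6}). During the first step $\delta$ denotes the value announced in the Main Theorem.

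Section~\ref{s2} computes the measure of rectangles. Section~\ref{s3} proves Fourier decay for the slope of the tubes. Section~\ref{s4} treats the case $\lambda_1>\lambda_2$. There, resampling the remote past slides two distant pieces of a tube across each other, and Fourier decay shows that they decorrelate. This improves any bound on the measure of tubes until it is optimal. Section~\ref{s5} treats equal exponents. Extensions and counterexamples are in Section~\ref{s7}.

Several ideas are borrowed. Lemma~\ref{dolgo} is a variant of Dolgopyat's method \cite{Dol}, and its use to obtain Fourier decay is in the spirit of \cite{ARW}. Leclerc and Ren \cite{LR} prove a related decay for analytic solenoids over circle maps. Comparing two nearby projections is the mechanism of \cite{Wu,LPTX}, where it is combined with sumset estimates. Fourier decay was used to go beyond dimension by Shmerkin \cite{Sh}, and our iteration is modelled on the thin tubes bootstrap of \cite{OSW}.

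\section{Backward orbits and rectangles}\label{s2}

The letters $C,c$ denote positive constants which may change from line to line, and $A\asymp A'$ means $C^{-1}\le A/A'\le C$. The H\"older exponent $\alpha>0$ is taken as small as needed. We use the standard theory of Gibbs measures \cite{Bow}, in particular bounded distortion.

\subsection{The backward Markov chain}

Adding a coboundary and a constant, we assume that $\sum_{Tq=p}e^{\varphi(q)}=1$. Thus $\int\varphi\,d\mu=-h$. We lift $T$ to a diffeomorphism of $\R^2$ and $\mu$ to a periodic measure. Then
\begin{equation}\label{conf}
\mu(A)\asymp e^{S_n\varphi(z)}\mu(T^nA)\quad\text{if $T^nA$ lies within a bounded distance of $T^nz$.}
\end{equation}

Let $\mathcal A=\{0,\dots,|d_1|-1\}\times\{0,\dots,|d_2|-1\}$, and $H_i(p)=T^{-1}(p+i)$ for $i\in\mathcal A$. A \emph{past} $\omega=(\omega_n)_{n\ge1}\in\Omega=\mathcal A^{\mathbb N}$ defines $p_n=H_{\omega_n}\circ\dots\circ H_{\omega_1}(p)$. Modulo $\Z^2$, this lists each backward orbit of $p$ once. Let $P_p$ be the law on $\Omega$ giving mass $e^{S_n\varphi(p_n)}$ to the word $\omega_1\dots\omega_n$, and $E_p$ the expectation. Then $(p_n)$ is a Markov chain. On bounded sets, $P_q\asymp P_p$ and $dP_q/dP_p=1+O(|p-q|^\alpha)$. A quantity which depends only on a word $u=\omega_1\dots\omega_n$ may be indexed by $u$; for instance $p_n=H_u(p)$.

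The natural extension $(\hat T,\hat\mu)$ is the space of backward orbits $\hat z=(z,\omega)$, with $d\hat\mu=dP_z\,d\mu(z)$. We write $\hat z+v=(z+v,\omega)$. For H\"older $\phi$, the martingale-coboundary decomposition and Azuma's inequality give
\begin{equation}\label{ld}
\mu\Big(\Big|S_n\phi-n\int\phi\,d\mu\Big|\ge t\Big)\le Ce^{-ct^2/n}.
\end{equation}
The same holds for $S_n\phi(p_n)$ under every $P_p$.

Fix a large closed disc $Q$ centred at $0$ and mapped into itself by all the $H_i$. The operator $\LL F(p)=E_pF(p_1)$ acts on functions on $Q$. Its invariant probability $m$ is the image of a symbolic Gibbs measure under $(i_k)\mapsto\lim H_{i_0}\circ\dots\circ H_{i_k}(0)$, and
\begin{equation}\label{gap}
\Big\|\LL^nF-\int F\,dm\Big\|_\infty\le Ce^{-cn}\|F\|_\alpha .
\end{equation}

\subsection{Slopes}

Put $\gamma=\partial_yg/f'$ and $\zeta=-\partial_xg/f'$. Along a past, define
\[
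F_n=\prod_{k=1}^nf'(p_k),\quad G_n=\prod_{k=1}^n\partial_yg(p_k),\quad\Lambda_n=\frac{G_n}{F_n},\quad\theta_n=\sum_{k=1}^n\Lambda_{k-1}\zeta(p_k).
\]
The coordinates $(x_n,y_n)$ of $p_n$, as functions of $p$, satisfy
\begin{equation}\label{dH}
dx_n=dx/F_n,\qquad dy_n=(dy+\theta_n\,dx)/G_n .
\end{equation}
The functions $\log|F_n|$ and $\log|G_n|$ are uniformly Lipschitz in $p$. Moreover
\[
\nabla\theta_n=\sum_{k=1}^n\Lambda_{k-1}\nabla[\zeta(p_k)]+\sum_{k=1}^n(\theta_n-\theta_k)\nabla[\log|\gamma(p_k)|],
\]
so that
\begin{equation}\label{grad}
|\nabla\theta_n|\le C|\theta_n|+C\sum_{k=0}^n\beta^k|\Lambda_k| .
\end{equation}

Let $W_n=\sum_{k\ge n}|\Lambda_k|$ and $W=W_0$. A past is \emph{contracting} if $W<\infty$; this does not depend on $p\in\R^2$. For such a past, $\theta=\lim\theta_n$ is $C^1$ in $p$, and $|\theta|+|\nabla\theta|\le CW$. Contracting pasts exist if $\lambda_1>\lambda_2$, and also if $\lambda_1=\lambda_2$ and $\B_{a-b}\ne0$. Indeed the ergodic theorem, or the central limit theorem, gives a word $u$ with $\sup_Q|\Lambda_u|\le1/2$, and we repeat it.

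The line field $\ker(dy+\theta_*dx)$ is invariant exactly when
\begin{equation}\label{cohom}
\theta_*\circ T=\zeta+\gamma\theta_* .
\end{equation}
So $T$ splits if and only if \eqref{cohom} has a solution in $C^1(\T^2)$. In that case $\theta_n=\theta_*(p)-\Lambda_n\theta_*(p_n)$.

\begin{lemma}\label{split}
Let $\theta_*\in C^1(\T^2)$ solve \eqref{cohom}. If $d_1\ne d_2$, all its integral curves are closed. If they are all closed and a contracting past exists, then $T$ is $C^2$ conjugate to a skew product $T'$ having these curves as fibres. The roles of $\lambda_1$ and $\lambda_2$ are exchanged for $T'$.
\end{lemma}
\begin{proof}
Label the lifted curves by their height above the fixed point $x_0\in\R$ of $f$. Translation by $(1,0)$ acts on the labels as the lift $\Theta$ of a circle homeomorphism. With $g_0=g(x_0,\cdot)$ we have $g_0\circ\Theta=\Theta^{d_1}\circ g_0+k$ for some $k\in\Z$. Conjugate $g_0$ topologically to $y\mapsto d_2y$. Iterating the relation shows that $d_2^n(\Theta(y)-y)$ equals $\Theta^{d_1^n}(d_2^ny)-d_2^ny$ plus a constant, so its oscillation is at most $1$. Hence $\Theta$ is a translation by some $s$, and $(d_2-d_1)s=k$. This proves the first claim.

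For a contracting past, $\theta=\theta_*$. By \eqref{dH}, $\lim G_n(0)(y_n-y_n(0))$ has differential $J(dy+\theta_*dx)$ with $J>0$ of class $C^1$. The foliation is therefore $C^2$. If its leaves are closed, it is a circle bundle over a circle, which is trivial since $\T^2$ is orientable. The expansion rate along the leaves is $\lambda_1$, because $dx$ does not vanish on them.
\end{proof}

The rest of this section uses expansion only in the form $\|DT^{-n}\|\le C\beta^n$. It therefore applies to $T'$ as well.

\subsection{The projected measure is a Gibbs measure}

The next lemma is known; see \cite{CU,Pir} for symbolic versions. Its proof does not depend on the dimension of the base.

\begin{lemma}\label{proj}
The measure $\nu$ is the equilibrium state of a H\"older function $\psi$ of zero pressure, and $h_\nu<h$.
\end{lemma}
\begin{proof}
Let $\LL_xF(y')=\sum_{g(x,y)=y'}e^{\varphi(x,y)}F(y)$ and $Z_n(x)=(\LL_{f^{n-1}x}\cdots\LL_x1)(0)$. These operators contract uniformly the Hilbert metric of a cone of functions with H\"older logarithm. Hence $\psi_n=\log Z_{n+1}-\log Z_n\circ f$ converges uniformly at an exponential rate. Since $\|\psi_n\|_\alpha\le C^{n+1}$, the limit $\psi$ is H\"older, and $Z_n\asymp e^{S_n\psi}$. By \eqref{conf}, $\nu(f^{-n}B(f^nx,1))\asymp Z_n(x)$ in the lift. This is the Gibbs property.

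Changing one of the $n$ digits of an inverse branch changes its weight by a bounded factor. So $Z_n\ge cn\,e^{S_n\varphi}$, and $\int(\varphi-\psi)\,d\mu<0$.
\end{proof}

\subsection{The measure of rectangles as Birkhoff sums}

\begin{lemma}\label{cover}
Let $\nu_1,\nu_2$ be finite measures on $\R^d$, and let $R_1\subset R_2$ be boxes centred at $0$ with sides parallel to the axes. Then
\[
\int\frac{\nu_2(z+R_2)}{\nu_1(z+R_1)}\,d\nu_1(z)\le C_d\,\frac{|R_2|}{|R_1|}\,\nu_2(\R^d).
\]
\end{lemma}
\begin{proof}
Tile $\R^d$ by translates $\Gamma$ of $R_1/2$. The integral over $\Gamma$ is at most $\nu_2(\Gamma+R_2)$, and each point lies in at most $C_d|R_2|/|R_1|$ of these sets.
\end{proof}

Let $R(z;u,v)=z+[-e^{-u},e^{-u}]\times[-e^{-v},e^{-v}]$. Call $z$ \emph{$L$-regular} if
\[
\mu(R(z;u',v'))\le L^{12}e^{u-u'+v-v'}\mu(R(z;u,v))
\]
whenever $u'\le u$ and $v'\le v$ all lie in $[-L^2,L^2]$. By Lemma~\ref{cover}, periodicity and a union bound over integer parameters, this fails with probability $O(L^{-4})$. Almost every point is thus $L$-regular for all large integers $L$. Put $X_n=S_n(a-b)$.

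\begin{lemma}\label{rect}
Let $z$ be $L$-regular and $n\le n'\le CL$. Let $K\le e^{CL}$ satisfy $K\ge1+e^{S_nb-S_{n'}a}\sum_{k\le n}e^{X_k}$. If $|u-S_{n'}a|$ and $|v-S_nb|$ are at most $\log K$, then
\[
\log\mu(R(z;u,v))=S_{n'}\psi+S_n(\varphi-\psi)+O(\log KL).
\]
\end{lemma}
\begin{proof}
By \eqref{conf} and Lemma~\ref{proj}, the set $T^{-n}R(T^nz;S_{n'}a-S_na,0)$ has measure comparable to $\exp(S_n\varphi+S_{n'}\psi-S_n\psi)$. Along the backward orbit $T^nz,\dots,z$ we have $|\Lambda_k|=e^{X_{n-k}-X_n}$. By \eqref{dH}, our set lies between the dilates of $R(z;S_{n'}a,S_nb)$ by the factors $(CK)^{\pm1}$. We conclude by regularity.
\end{proof}

Let $n_1(\ell)$ be the largest $n$ with $S_na\le\ell$, and $n_2(\ell)$ the largest $n$ with $S_nb\le\ell$. Almost surely $n_i(\ell)/\ell\to1/\lambda_i$. If $\lambda_1<\lambda_2$, then $\sum e^{X_k}<\infty$ almost surely, and Lemma~\ref{rect} gives
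\begin{equation}\label{case1}
\Xi(\ell)=S_{n_1(\ell)}\phi_1+S_{n_2(\ell)}\phi_2+O(\log\ell)\quad\text{a.s.}
\end{equation}
In item 4 with $\lambda_1>\lambda_2$, we apply this to $T'$. By regularity, a smooth change of coordinates affects only the error term.

\section{Fourier decay of the slope}\label{s3}

\subsection{An oscillatory estimate}

Let $0<|\kappa|\le1$ and $\phi\in C^1(\T^2)$. Put $\Sigma_n=\sum_{k=1}^n\kappa^{k-1}\phi(p_k)$ and
\[
\LL_{\xi,n}F(p)=E_p\big[e^{i\xi\Sigma_n}F(p_n)\big].
\]
Bounded distortion gives $\|\LL_{\xi,n}F\|_\alpha\le C(1+|\xi|)\|F\|_\alpha$.

\begin{lemma}\label{dolgo}
Assume that $\phi$ is not of the form $\rho\circ T-\kappa\rho+\mathrm{const}$ with $\rho\in C^1(\T^2)$. There is $\xi_0$ such that, whenever $|\xi\kappa^n|\ge\xi_0$,
\[
\|\LL_{\xi,n}F\|_{L^2(m)}\le C|\xi\kappa^n|\,e^{-cn}\|F\|_\alpha .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a direction of oscillation.} The gradients $\nabla\Sigma_n$ are equicontinuous in $p$ and converge uniformly in $(p,\omega)$ to a limit $(V^x,V^y)$. The set of $p\in\T^2$ at which $V^y$ does not depend on the past is closed and contains the preimages of its points. So it is empty or equal to $\T^2$. If it is empty we speak of the \emph{vertical case}, and put $\partial=\partial_y$.

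Otherwise $V^y$ is a function on $\T^2$, and $\partial_yg\cdot V^y\circ T=\partial_y\phi+\kappa V^y$. Its integral $\bar V$ over the fibres satisfies $d_2\bar V\circ f=\kappa\bar V$, so $\bar V=0$. Hence
\[
\rho(x,y)=\int_0^yV^y(x,y')\,dy'=\lim\big(\Sigma_n(x,y)-\Sigma_n(x,0)\big)
\]
belongs to $C^1(\T^2)$, and $\phi-\rho\circ T+\kappa\rho$ depends only on $x$. Replace $\phi$ by this function and $F$ by $Fe^{-i\xi\kappa^n\rho}$. This leaves $|\LL_{\xi,n}F|$ unchanged and accounts for the factor $|\xi\kappa^n|$. Now $V^x$ depends on the past at every point, since otherwise the same argument on the base would contradict our assumption. We call this the \emph{horizontal case}, and put $\partial=\partial_x$.

In both cases compactness gives $c_0>0$ such that, for large $N$,
\begin{equation}\label{uni}
P_p\big(|\partial\Sigma_N(p)-t|\ge c_0\big)\ge c_0\qquad(p\in Q,\ t\in\R).
\end{equation}

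\emph{Step 2: partners.} Let $p$ have law $m$ and code $(i_k)$. Fix a small $c_2>0$. In the vertical case, let $k$ be the first index for which the vertical derivative of $H_{i_0}\circ\dots\circ H_{i_{k-1}}$ at $0$ has modulus at most $c_2/|\xi|$. Change the second coordinate of $i_k$ cyclically. We obtain a point $p'$ on the same vertical line, with $|\xi|\,|y-y'|\asymp c_2$. In the horizontal case use the derivative of the base map and the first coordinate of $i_k$; then $|\xi|\,|x-x'|\asymp c_2$. By the Gibbs property, the law of $p'$ is at most $Cm$. Also $|p-p'|\to0$ uniformly as $|\xi|\to\infty$.

\emph{Step 3: contraction.} Let $d_\xi(p,q)$ be $|\xi|\,|p-q|$ in the vertical case, and $|\xi|\,|x_p-x_q|+|p-q|$ in the horizontal case. Put
\[
\M_\xi F(p)=\sup_{q\in Q}|F(q)-F(p)|/d_\xi(p,q)^\alpha .
\]
Let $G=\LL_{\xi,N}F$. Denote by $A,B,A',B'$ the squared $L^2(m)$ norms of $F$, $\M_{\xi\kappa^N}F$, $G$, $\M_\xi G$. The constants below do not depend on $N$. The function $\xi\Sigma_N$ is uniformly Lipschitz for $d_\xi$, and $d_{\xi\kappa^N}(p_N,q_N)\le\beta^Nd_\xi(p,q)$. Therefore
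\[
\M_\xi G\le C\LL^N|F|+C\beta^{\alpha N}\LL^N\M_{\xi\kappa^N}F,\qquad B'\le CA+C\beta^{2\alpha N}B .
\]
For words $u,v$ of length $N$, let $\Delta_{uv}=F\circ H_u-e^{i\xi(\Sigma_v-\Sigma_u)}F\circ H_v$. The formula for a variance and Step 2 give
\[
A-A'=\frac12\int\sum_{u,v}P_p(u)P_p(v)|\Delta_{uv}(p)|^2dm
\ge c\,\mathbb E\sum_{u,v}P_p(u)P_p(v)|\Delta_{uv}(p)-\Delta_{uv}(p')|^2 .
\]
Fix $v$. By \eqref{uni}, the words $u$ with $|\partial\Sigma_u(p)-\partial\Sigma_v(p)|\ge c_0$ have total probability at least $c_0$. For these words, if $\xi_0$ is large, the phase $\xi(\Sigma_v-\Sigma_u)$ changes between $p$ and $p'$ by an amount of modulus in $[c,1]$. On the other hand, each $F\circ H_w$ changes by at most $C\beta^{\alpha N}\M_{\xi\kappa^N}F(H_wp)$. Hence
\[
A'\le(1-c)A+C\beta^{2\alpha N}B .
\]
For large $N$, the matrix of our two inequalities has spectral radius less than $1$. We iterate, using $\LL_{\xi,n+N}=\LL_{\xi,N}\LL_{\xi\kappa^N,n}$. The remaining $n \bmod N$ steps cost a constant.
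\end{proof}

If $\phi\in C^1$ equals $\rho\circ T-\rho+\mathrm{const}$ with $\rho$ continuous, then $\rho(p)-\rho(q)=\sum_{k\ge1}(\phi(p_k)-\phi(q_k))$, so $\rho$ is $C^1$. Thus Lemma~\ref{dolgo} applies to $\phi=\log|\gamma|$ and $\kappa=1$ whenever $\B_{a-b}\ne0$.

\begin{corollary}\label{mult}
Assume that $\B_{a-b}\ne0$. There is $c_3>0$ such that, for $p\in Q$, $r\ge e^{-c_3n}$ and any Lipschitz function $\Phi$ on $Q$,
\[
P_p\big(\,\big|\log|\Lambda_n|+\Phi(p_n)\big|\le r\big)\le Cr .
\]
The constant $C$ depends on $\Phi$ only through its Lipschitz constant.
\end{corollary}
\begin{proof}
Let $n'=\lfloor n/2\rfloor$. The characteristic function of the variable at $\xi$ is bounded by $\LL^{n-n'}|\LL_{\xi,n'}e^{i\xi\Phi}|(p)$. By \eqref{gap} and Lemma~\ref{dolgo}, this is at most $C\xi^2e^{-cn}$ for $|\xi|\ge\xi_0$. Esseen's concentration inequality bounds the probability by $Cr$ times the integral over $|\xi|\le1/r$, that is, by $Cr(1+r^{-3}e^{-cn})$.
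\end{proof}

\subsection{The law of the strong unstable slope}

Until the end of Section~\ref{s4} we assume that $\chi:=\lambda_1-\lambda_2>0$ and that $T$ does not split. By \eqref{ld}, $E_p|\Lambda_n|^\alpha\le Ce^{-cn}$, so $E_pW^\alpha\le C$. Let $\eta_p$ be the law of $\theta(p)$ under $P_p$, and $\hat\eta_p(\xi)=E_pe^{i\xi\theta}$. On $Q$ we have
\begin{equation}\label{cont}
|\hat\eta_p(\xi)-\hat\eta_q(\xi')|\le C\big(|\xi-\xi'|+(1+|\xi|)|p-q|\big)^\alpha .
\end{equation}
Moreover $\theta=\theta_n+\Lambda_n\theta'$, where $\theta'$ has law $\eta_{p_n}$ given $\omega_1\dots\omega_n$. The next lemma is an analogue of Guivarc'h's regularity theorem \cite{Gui}.

\begin{lemma}\label{frost}
We have $\eta_p([t-r,t+r])\le Cr^c$ for all $p,t,r$.
\end{lemma}
\begin{proof}
The set of $p$ for which $\eta_p$ is a Dirac mass is closed and contains the preimages of its points. If it were nonempty, we would have $\eta_p=\delta_{\theta_*(p)}$ for a continuous solution $\theta_*$ of \eqref{cohom}. This solution would equal $\theta$ for almost every past, so it would be $C^1$, and $T$ would split. By compactness, it follows that $P_p(|\theta-t|>c(1+|t|))\ge c$ for all $p$ and $t$.

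Put $t_n=(t-\theta_n)/\Lambda_n$ and $Y_n=\log\frac{1+|t_n|}{1+|t|}$. We always have $Y_n\ge-\log(CW)$ and $|Y_n|\le Cn$. Since $\theta_n\to\theta$ and $\Lambda_n\to0$, the previous bound shows that $E_pY_n\to\infty$, uniformly in $p$ and $t$. Fix $N$ with $E_pY_N\ge1$. For small $\alpha$, $E_pe^{-\alpha Y_N}\le1-\alpha/2$. The Markov property gives $E_p(1+|t_n|)^{-\alpha}\le Ce^{-cn}$.

If $|\theta-t|\le(\min|\gamma|)^n$, then $|\theta'-t_n|\le1$. Given $\omega_1\dots\omega_n$, this has probability at most $C(1+|t_n|)^{-\alpha}$.
\end{proof}

\begin{proposition}\label{decay}
We have $|\hat\eta_p(\xi)|\le C|\xi|^{-c}$, uniformly in $p$.
\end{proposition}
\begin{proof}
Suppose first that $\B_{a-b}\ne0$. Take $\sigma>0$ small and $n$ with $\log|\xi|=2(\chi+\sigma)n+O(1)$. Put $s=\log|\xi\Lambda_{2n}|$. Then $|\hat\eta_p(\xi)|\le E_p|\hat\eta_{p_{2n}}(e^s)|$, and $s\in[\sigma n,3\sigma n]$ outside an event of probability $Ce^{-cn}$. Cover this range by intervals $I$ of length $e^{-c_3n}$. For each word $u$ of length $n$, Corollary~\ref{mult} with $\Phi=\log|\Lambda_u|+\mathrm{const}$ gives
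\[
P_p(\omega_{n+1}\dots\omega_{2n}=u,\ s\in I)\le CP_0(u)|I| .
\]
On this event, \eqref{cont} allows us to replace $p_{2n}$ by $H_u(0)$ and $s$ by any point of $I$, with an exponentially small error. Hence
\[
|\hat\eta_p(\xi)|\le Ce^{-cn}+C\sup_q\int_{\sigma n}^\infty|\hat\eta_q(e^s)|\,ds .
\]
By Lemma~\ref{frost} and Plancherel's formula, $K^{-1}\int_0^K|\hat\eta_q|^2\le CK^{-c}$. So the last term is exponentially small too.

Suppose now that $\B_{a-b}=0$. Then $\gamma=\kappa e^{\rho\circ T-\rho}$ with $\rho\in C^1$ and $|\kappa|=e^{-\chi}$. We get $\theta=e^{\rho(p)}\Sigma_\infty$ for $\phi=\zeta e^{-\rho\circ T}$. If $\phi=\rho_1\circ T-\kappa\rho_1+\mathrm{const}$, we could absorb the constant into $\rho_1$, and $e^\rho\rho_1$ would solve \eqref{cohom}. So Lemma~\ref{dolgo} applies.

The function $\Phi_\xi(p)=E_pe^{i\xi\Sigma_\infty}$ satisfies $\Phi_\xi=\LL_{\xi,n}\Phi_{\xi\kappa^n}$ and $\|\Phi_\xi\|_\alpha\le C(1+|\xi|)$. Taking the largest $n$ with $|\xi\kappa^n|\ge\xi_0$ gives $\|\Phi_\xi\|_{L^2(m)}\le C|\xi|^{-c}$. Then, for any $n$ with $|\xi\kappa^n|\ge1$, \eqref{gap} gives
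\[
|\Phi_\xi|\le\LL^n|\Phi_{\xi\kappa^n}|\le C|\xi\kappa^n|^{-c}+C|\xi\kappa^n|e^{-cn}.
\]
Choose $n$ so that $|\xi\kappa^n|$ is a small power of $|\xi|$.
\end{proof}

\section{Reduction to Birkhoff sums when the base is faster}\label{s4}

\subsection{Tubes}

For $\hat z=(z,\omega)$ and $v=(v_1,v_2)$, let
\[
D_n(\hat z,v)=G_n(z)\big(y_n(z+v)-y_n(z)\big),\qquad D=D_\infty=\lim D_n .
\]
Thus $D_0=v_2$, and $D$ measures the distance from $z+v$ to the strong unstable leaf of $\hat z$. With $v^{(k)}=T^k(z+v)-T^kz$, we have
\begin{equation}\label{scale}
|D_{n+k}(\hat T^k\hat z,v^{(k)})|=e^{S_kb(z)}|D_n(\hat z,v)| .
\end{equation}
Integrating \eqref{dH} at time $-n$ along a horizontal and a vertical segment gives, for $|v|\le10$ and $n\le n'\le\infty$,
\begin{equation}\label{comp}
D_{n'}=JD_n+O(W_n|v_1|),\qquad J\asymp1 .
\end{equation}
For a fixed past we also use $\Pi_n(z)=D_n((0,\omega),z)$. For bounded $z$, the difference $\Pi_n(z+v)-\Pi_n(z)$ equals $D_n(\hat z,v)$ up to a factor comparable to $1$. The measure of a tube is
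\[
\tau(\hat z,r)=\mu\{z+v:\ |v|\le10,\ |D(\hat z,v)|\le r\}.
\]

\begin{definition}
Let $s\in[0,1]$. Property $(P_s)$ holds if for each $\epsilon>0$ there are $C,c$ such that $\hat\mu\{\tau(\cdot,r)>r^{s-\epsilon}\}\le Cr^c$ for $0<r<1$.
\end{definition}

Property $(P_0)$ is trivial.

\subsection{A gain for distant points of a tube}

Put $c_*=2/\sup\|DT\|$.

\begin{proposition}\label{gain}
There is $c_1>0$ with the following property. Assume $(P_s)$ and let $s'=\min(1,s+c_1)$. For each $K\ge1$ there is a set $\G_K$, with $\hat\mu(\G_K)\ge1-CK^{-c}$, such that
\[
\tau_K(\hat z,r):=\mu\{z+v:\ c_*\le|v|\le2,\ |D(\hat z,v)|\le r,\ \hat z+v\in\G_K\}
\]
satisfies $\int_{\G_K}\tau_K(\hat z,r)\,d\hat\mu\le CKr^{s'}$ for $0<r\le1$.
\end{proposition}

\begin{proof}
We fix a small $\sigma>0$, and then $\epsilon$ much smaller than $\sigma$. Both are independent of $s$. In expressions $e^{C\sigma n}$ the constant does not depend on them. For large $n$, put
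\[
j=\lfloor(1-2\sigma)n\rfloor,\quad k=\lfloor\sqrt\sigma\,n\rfloor,\quad r_n=e^{-\chi(1-\sigma)n},\quad A=e^{\chi\sigma n},\quad\rho=e^{-\lambda_2k}.
\]
We take $\sigma$ so small that $\beta^k$, $\beta^j$ and $r_n/\rho$ stay exponentially small after multiplication by the factors $e^{C\sigma n}$ met below. \emph{Cells} are the sets $T^{-k}(i+[0,1)^2)$, $i\in\Z^2$. The cell containing $z$ is $\Gamma(z)$. Let $V=[-2,3)^2$.

\emph{Step 1: good points.} Say that $(z,\omega)\in V\times\Omega$ is \emph{$n$-good} if
\begin{enumerate}
\item[(i)] $\big|\log|\Lambda_j(0)|+\chi j\big|\le\epsilon n$ and $\operatorname{diam}\Pi_j(\Gamma(z))\le e^{\epsilon n}\rho$;
\item[(ii)] $\mu\{z'\in\Gamma(z):|\Pi_jz'-\Pi_jz|\le r_n\}\le e^{\epsilon n}\mu(\Gamma(z))(r_n/\rho)^s$;
\item[(iii)] $\mu\{z':|z'-z|\le10,\ |\Pi_jz'-\Pi_jz|\le3e^{\epsilon n}\rho\}\le e^{2\epsilon n}\rho^s$.
\end{enumerate}
These conditions involve the past only through $\omega_1\dots\omega_j$.

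We claim that they fail on a set of $\mu\otimes P_0$-measure at most $Ce^{-cn}$. By \eqref{ld} and the moment bound on $W$, we may assume the first half of (i), together with $|S_kb-k\lambda_2|\le\epsilon n/3$, $W(\hat T^k\hat z)\le e^{\epsilon n/3}$ and $W_j\le r_nA^2$. By \eqref{scale} and \eqref{comp}, the diameter in (i) is at most $Ce^{-S_kb}W(\hat T^k\hat z)$, which proves (i). On the set in (ii) we have $|v_1|\le2\beta^k$, hence $|D|\le Cr_n$ by \eqref{comp}. By \eqref{conf} and \eqref{scale}, this set has measure at most $C\mu(\Gamma(z))\,\tau(\hat T^k\hat z,e^{\epsilon n/2}r_n/\rho)$. The set in (iii) has measure at most $\tau(\hat z,Ce^{\epsilon n}\rho)$. The claim now follows from $(P_s)$.

Fix a large $n_0$. Let $\mathcal E_n(\omega)$ be the set of $z$ which are $n'$-good for all $n_0\le n'\le n$. Let $U,U'$ be vertical strips of $V$ at distance at least $e^{-\epsilon n_0}$ from each other. Let $\Psi\ge0$ be smooth, even, compactly supported, and at least $1$ on a large fixed interval around $0$. With $\Psi_r=r^{-1}\Psi(\cdot/r)$, define
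\[
I_n=E_0\int_{\mathcal E_n\cap U}\int_{\mathcal E_n\cap U'}\Psi_{r_n}(\Pi_nz'-\Pi_nz)\,d\mu(z')\,d\mu(z).
\]
We shall prove that
\begin{equation}\label{incr}
I_{n+1}-I_n\le CA^{-c}e^{3\epsilon n}r_n^{s-1},\quad\text{with $c$ independent of $\epsilon$ and $s$.}
\end{equation}
Since $\mathcal E_{n+1}\subset\mathcal E_n$, we may use $\mathcal E_n$ in both terms. Condition on $\omega_1\dots\omega_j$, which fixes $\mathcal E_n$. The remaining digits have law $P_q$, where $q=H_{\omega_1\dots\omega_j}(0)$. Write $r=r_n$.

\emph{Step 2: linearization.} For $z\in U$ and $z'\in U'$, put
\[
u=\Pi_jz'-\Pi_jz,\qquad w=G_j(0)\big(x_j(z')-x_j(z)\big).
\]
By (i) and the separation of the strips, $rA^{3/4}\le|w|\le rA^{5/4}$. Let $n'\in\{n,n+1\}$, and let $\theta'=\theta_{n'-j}(q)$ be computed with the remaining digits. We always have $|\theta'|\le e^{C\sigma n}$. The $j$-th preimages of $z$ and $z'$ lie within $C\beta^j$ of $q$. So \eqref{dH} gives
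\[
\Pi_{n'}z'-\Pi_{n'}z=u+\theta'w+O\big(\beta^je^{C\sigma n}(|u|+|w|)\big).
\]
Take cells $\Gamma$ and $\Gamma'$ meeting $\mathcal E_n\cap U$ and $\mathcal E_n\cap U'$ respectively. On $(\Gamma\cap U)\times(\Gamma'\cap U')$, the function $w$ stays within $CrA^{5/4}\beta^k$ of one of its values $w_0$. Hence there is $C'$ with the following property. If $|u|>re^{C'\sigma n}$, both $\Pi_{n'}z'-\Pi_{n'}z$ and $u+\theta'w_0$ are outside the support of $\Psi_{r_{n'}}$. Otherwise they differ by at most $r/A$.

In particular, only pairs of cells with $\operatorname{dist}(\Pi_j\Gamma,\Pi_j\Gamma')\le\rho$ contribute. By (i) and (iii), these pairs satisfy
\begin{equation}\label{pairs}
\sum\mu(\Gamma)\mu(\Gamma')\le Ce^{2\epsilon n}\rho^s .
\end{equation}
Let $\nu_1$ and $\nu_2$ be the images under $\Pi_j$ of $\mu$ restricted to $\Gamma\cap\mathcal E_n\cap U$ and to $\Gamma'\cap\mathcal E_n\cap U'$. Put $\Theta=e^{\epsilon n}r^{-1}(r/\rho)^s$. By (ii), an interval of length $r$ has $\nu_1$-mass at most $r\Theta\mu(\Gamma)$, and likewise for $\nu_2$. So replacing the argument of $\Psi_{r_{n'}}$ by $u+\theta'w_0$ costs at most $CA^{-1}\Theta\mu(\Gamma)\mu(\Gamma')$. We also get
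\begin{equation}\label{energy}
\int\frac{|\hat\nu_1(\xi)|^2}{1+r^2\xi^2}\,d\xi=\frac\pi r\iint e^{-|t-t'|/r}\,d\nu_1(t)\,d\nu_1(t')\le C\Theta\mu(\Gamma)^2,
\end{equation}
and the analogous bound for $\nu_2$.

\emph{Step 3: averaging over the remaining digits.} After this replacement, the pair $(\Gamma,\Gamma')$ contributes $\frac1{2\pi}\int\mathfrak m\,\overline{\hat\nu_1}\,\hat\nu_2\,d\xi$ to the difference, where
\[
\mathfrak m(\xi)=\hat\Psi(r_{n+1}\xi)\,E_qe^{i\xi w_0\theta_{n+1-j}}-\hat\Psi(r_n\xi)\,E_qe^{i\xi w_0\theta_{n-j}} .
\]
We claim that $|\mathfrak m(\xi)|\le CA^{-c}(1+r^2\xi^2)^{-1}$. For $|r\xi|\ge A^{1/4}$ this follows from the decay of $\hat\Psi$. For $|r\xi|\le A^{1/4}$ we have $|\xi w_0|\le A^{3/2}$. By \eqref{ld}, $W_{n-j}\le A^{-7/4}$ with $P_q$-probability at least $1-CA^{-c}$. So both expectations equal $\hat\eta_q(\xi w_0)+O(A^{-c})$. Finally, Proposition~\ref{decay} gives
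\[
|\hat\Psi(r_{n+1}\xi)-\hat\Psi(r_n\xi)|\,|\hat\eta_q(\xi w_0)|\le\frac{C|r\xi|}{(1+|r\xi|)^4}\,\big(A^{3/4}|r\xi|\big)^{-c},
\]
and the claim follows. By Cauchy--Schwarz and \eqref{energy}, the contribution is at most $CA^{-c}\Theta\mu(\Gamma)\mu(\Gamma')$. Summing with \eqref{pairs} proves \eqref{incr}.

\emph{Step 4: conclusion.} For small $\epsilon$, the right side of \eqref{incr} is at most $Cr_n^{s-1+2c_1}$, with $c_1>0$ independent of $s$. Since $I_{n_0}\le C/r_{n_0}$, we obtain $I_n\le Ce^{\chi n_0}r_n^{s'-1}$.

For bounded $K$ take $\G_K=\emptyset$. Otherwise choose $n_0$ with $e^{2\chi n_0}\asymp K$. Let $\G_K$ be the set of $\hat z$ such that $W\le e^{\epsilon n_0/2}$ and, for every $n\ge n_0$, $W_n\le r_n$ and all the representatives of $\hat z$ in $V\times\Omega$ are $n$-good. Its complement has measure at most $CK^{-c}$.

Let $\hat z\in\G_K$ with $z\in[0,1)^2$, let $n\ge n_0$, and let $z'=z+v$ be counted in $\tau_K(\hat z,r_n)$. By \eqref{comp}, $|\Pi_nz'-\Pi_nz|\le Cr_n$ and $|v_1|\ge c/W\ge3e^{-\epsilon n_0}$. Cut $V$ into $O(e^{\epsilon n_0})$ strips of width at most $e^{-\epsilon n_0}$, and sum over the separated pairs of strips. This gives
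\[
\int_{\G_K}\tau_K(\hat z,r_n)\,d\hat\mu\le Ce^{(\chi+2\epsilon)n_0}r_n^{s'}\le CKr_n^{s'} .
\]
Intermediate values of $r$ follow by monotonicity, and the bound is trivial for $r\ge r_{n_0}$.
\end{proof}

\subsection{The measure of balls as a maximum of Birkhoff sums}

\begin{lemma}\label{tube}
Assume $(P_s)$. For each integer $l\ge1$ and each $K\ge1$, outside a set of measure $Cl^2K^{-c}$,
\[
\tau(\hat z,e^{-l})\le CK^3\sum_{k=0}^{n_2(l)}\exp\big(S_k\varphi+s'(S_kb-l)\big).
\]
\end{lemma}
\begin{proof}
We have $n_2(l)\le Cl$. Let $\G=\bigcap_{0\le k\le Cl}\hat T^{-k}\G_K$. For a fixed past, apply Lemma~\ref{cover} to the images under $\Pi_\infty$ of $\mu$ restricted to $\{z\in[0,1)^2:\hat z\in\G\}$ and to $[-10,11]^2$. For $\hat z\in\G$ outside a set of measure $C/K$, we get
\[
\tau(\hat z,e^{-l})\le K\mu\{z+v:\ |v|\le2,\ |D(\hat z,v)|\le e^{-l},\ \hat z+v\in\G\}.
\]
By Proposition~\ref{gain}, after removing a further set of measure $Cl^2/K$, we have $\tau_K(\hat T^k\hat z,e^{-i})\le K^2e^{-is'}$ for all $k\le Cl$ and all integers $0\le i\le l$.

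Sort the points $z+v$ by the largest $k\le n_2(l)$ with $|v^{(k)}|\le2$. If $k<n_2(l)$, then $|v^{(k)}|\ge c_*$. By \eqref{conf} and \eqref{scale}, these points have measure at most $Ce^{S_k\varphi}\tau_K(\hat T^k\hat z,e^{S_kb-l})$. The points with $k=n_2(l)$ have measure at most $Ce^{S_k\varphi}$, and there $S_kb=l+O(1)$.
\end{proof}

Take $K=e^{\epsilon l}$ and use \eqref{ld}. Each term of the sum is then at most $\exp(-l\min(s',h/\lambda_2)+C\epsilon l)$ outside an exponentially small set. So $(P_s)$ implies $(P_{\min(1,\,s+c_1,\,h/\lambda_2)})$. Starting from $s=0$, we reach $s=\min(1,h/\lambda_2)$ in finitely many steps. \emph{Lemma~\ref{tube} therefore holds with $s'=\min(1,h/\lambda_2+c_1)$.}

\begin{proposition}\label{maxformula}
For $\mu$-almost every $z$,
\[
\log\mu(B(z,e^{-\ell}))=\max_{n_1(\ell)\le k\le n_2(\ell)}S_k(\varphi+b)-\ell+O(\log\ell).
\]
\end{proposition}
\begin{proof}
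It suffices to consider integers $\ell$. Let $K$ be a large fixed power of $\ell$. By Borel--Cantelli, for almost every $\hat z$ and large $\ell$, the following holds. The point $z$ is $\ell$-regular. For all $n\le C\ell$ we have $W(\hat T^n\hat z)\le K$, and the bound of Lemma~\ref{tube} is valid at $\hat T^n\hat z$ for all $l\le\ell$.

Let $n_1\le k\le n_2$. The set $T^{-k}B(T^kz,1)$ has measure comparable to $e^{S_k\varphi}$. By \eqref{dH} it lies in $R(z;\ell-C,S_kb-\log CK)$. Regularity gives $\mu(B(z,e^{-\ell}))\ge\ell^{-C}e^{S_k(\varphi+b)-\ell}$, which is the lower bound.

For the upper bound let $n=n_1-\lceil C\log\ell\rceil$, with $C$ large. On $B(T^nz,2)$, the inverse of the differential of $T^{-n}$ has norm at most $CKe^{S_na}\le e^\ell$. So $T^nB(z,e^{-\ell})\subset B(T^nz,2)$. By \eqref{scale} and \eqref{comp}, this set lies in the tube of $\hat T^n\hat z$ of width $CKe^{S_nb-\ell}$. Hence
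\[
\log\mu(B(z,e^{-\ell}))\le\max_{n_1\le k\le n_2}\big(S_k\varphi+s'(S_kb-\ell)\big)+O(\log\ell).
\]
If $s'=1$ we are done. Otherwise $\varphi+s'b$ and $\varphi+b$ both have positive mean. For a H\"older function $\phi$ of positive mean, \eqref{ld} and Borel--Cantelli give $S_k\phi\le S_{k'}\phi+O(\log\ell)$ for all $k\le k'\le C\ell$. So both bounds equal $S_{n_2}\varphi+O(\log\ell)$.
\end{proof}

The last argument locates the maximum at an endpoint whenever $h\ne\lambda_2$. Almost surely,
\begin{equation}\label{case2}
\Xi(\ell)=O(\log\ell)+
\begin{cases}
S_{n_2(\ell)}(\varphi+\delta b)&\text{if }h<\lambda_2,\\
\max_{n_1(\ell)\le k\le n_2(\ell)}S_k(\varphi+b)&\text{if }h=\lambda_2,\\
S_{n_1(\ell)}(\varphi+b+(\delta-1)a)&\text{if }h>\lambda_2.
\end{cases}
\end{equation}

\section{Reduction to Birkhoff sums for equal exponents}\label{s5}

In this section $\lambda_1=\lambda_2=\lambda$. Put $M_n=\max_{0\le k\le n}X_k$.

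\begin{proposition}\label{equal}
Let $Y_n=\min(\delta_1,1-\delta_2)M_n$ in item 3 of the Main Theorem, and $Y_n=(\delta_1'-\delta_2)\max(0,X_n)$ in item 4. Then, in probability,
\[
\frac1{\sqrt L}\sup_{0\le\ell\le L}\Big|\Xi(\ell)-S_{\lfloor\ell/\lambda\rfloor}(\phi_1+\phi_2)+Y_{\lfloor\ell/\lambda\rfloor}\Big|\longrightarrow0 .
\]
\end{proposition}

By \eqref{ld}, outside a set of measure $O(L^{-4})$ we have, for $\phi\in\{a,b,\varphi,\psi\}$ and $0\le k\le k'\le L/\lambda$,
\begin{equation}\label{mod}
\Big|S_{k'}\phi-S_k\phi-(k'-k)\int\phi\,d\mu\Big|\le L^{0.01}\sqrt{k'-k}.
\end{equation}
Apply Lemma~\ref{rect} with $n=\lfloor v/\lambda\rfloor$ and $n'=\lfloor u/\lambda\rfloor$. For $p$ outside a set of measure $O(L^{-4})$, we obtain
\begin{equation}\label{lln}
\log\mu(R(p;u,v))=-\delta_1u-\delta_2v+O(L^{0.4})\qquad(0\le v\le u\le L^{0.7}).
\end{equation}

\subsection{Non-concentration of the slope}

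In this subsection $\B_{a-b}\ne0$ and $T$ does not split. We show that at the scales $e^{\pm C\sqrt L}$ the slope behaves as if it had a density.

\begin{lemma}\label{step}
Let $n\ge k$, $t\ne0$ and $r\ge e^{-c_3k}$. Then
\[
P_p\Big(|\theta_n-t|\le r|t|,\ \ |\theta_k|\le r|t|,\ \ \sum_{l=k}^n\beta^{l-k}|\Lambda_l|\le|t|\Big)\le Cr .
\]
\end{lemma}
\begin{proof}
We may assume $r\le1/4$. Fix $u=\omega_{k+1}\dots\omega_n$, and let $K_u$ be the sum in \eqref{grad} for this word, evaluated at $0$. On our event, $|\Lambda_k\theta_u(p_k)-t|\le2r|t|$ and $|\Lambda_k|K_u\le C|t|$. In particular $|\theta_u(p_k)|\ge cK_u$. By \eqref{grad}, the function $\Phi=\log\max(|\theta_u|,cK_u)-\log|t|$ is uniformly Lipschitz on $Q$. The event implies $|\log|\Lambda_k|+\Phi(p_k)|\le Cr$. By Corollary~\ref{mult}, the word $u$ contributes at most $CrP_0(u)$.
\end{proof}

\begin{lemma}\label{nocancel}
For each $\epsilon>0$, uniformly in $p$,
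\[
P_p\Big(\log|\theta_n|\le\max_{0\le k\le n}\log|\Lambda_k|-\epsilon\sqrt n\Big)\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
The series $\sum\beta^l|\Lambda_l|$ converges almost surely. So Lemma~\ref{step}, with $k$ fixed and $r=e^{-c_3k}$, bounds $\sup_{n,p}P_p(|\theta_n-t|\le1)$ by $Ce^{-c_3k}+o(1)$ as $|t|\to\infty$. This supremum thus tends to $0$. Define on $\T^2\times\R$
\[
q(p,t)=\limsup_{(p',t',r,n)\to(p,t,0,\infty)}P_{p'}(|\theta_n-t'|\le r).
\]
This function is upper semicontinuous and tends to $0$ at infinity. With $t_n=(t-\theta_n)/\Lambda_n$, the Markov property gives $q(p,t)\le E_p\,q(p_1,t_1)$.

Suppose that $q\not\equiv0$. The set $\mathcal K$ where $q$ is maximal is compact, and it is stable under $(p,t)\mapsto(p_1,t_1)$ for every digit. Its projection is therefore all of $\T^2$. Fix a contracting past. For $(p,t)\in\mathcal K$ the sequence $t_n$ is bounded, so $t=\theta(p)$, for every lift of $p$. Hence the $C^1$ function $\theta$ is periodic, its graph is $\mathcal K$, and it solves \eqref{cohom}. This contradiction proves that
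\begin{equation}\label{atom}
\sup_{p,t}P_p(|\theta_n-t|\le r)\to0\qquad(n\to\infty,\ r\to0).
\end{equation}

For $i\ge0$, let $k_i$ be the first time at which $\log|\Lambda_k|\ge i\epsilon\sqrt n/3$. By the Markov property and \eqref{atom}, the event $\{k_i\le n-n^{1/4},\ |\theta_n|\le|\Lambda_{k_i}|/n\}$ has probability tending to $0$. The last $n^{1/4}$ steps change the maximum by $O(n^{1/4})$. By the invariance principle, boundedly many $i$ suffice up to an arbitrarily small probability.
\end{proof}

\begin{lemma}\label{density}
For each $\epsilon\in(0,1)$ and large $L$ there is a set $\mathcal E\subset\T^2$, with $\mu(\mathcal E)\ge1-\epsilon$, such that for all $n\le L/\lambda$, all $p,t,M$ and all $w\ge0$,
\[
P_p\big(p_n\in\mathcal E,\ M_n(p_n)\ge M,\ |\theta_n-t|\le e^w|\Lambda_n|\big)\le e^{w-M+4\epsilon\sqrt L}.
\]
\end{lemma}
\begin{proof}
Let $U_k(z)$ be $\theta_k/\Lambda_k$, computed along the backward orbit $T^kz,\dots,z$. Then $|U_k|\le CLe^{M_k}$. If $z=p_n$, we have
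\begin{equation}\label{fwd}
\theta_n-\theta_{n-k}=\Lambda_nU_k(z),\qquad|\Lambda_{n-k}|=|\Lambda_n|e^{X_k(z)} .
\end{equation}

Let $\B=\B_{a-b}$ on $[0,1/\lambda]$. Right after first hitting a given level, $\B$ takes values on both sides of it. So almost surely, almost every level in $(0,\max\B)$ lies in arbitrarily short intervals $[\B(u),\max_{[0,u]}\B]$ with $u$ rational. By Vitali's covering theorem, finitely many disjoint such intervals, contained in $(0,\infty)$ and shorter than $\epsilon$, have total length greater than $\max\B-\epsilon$. This is an open condition on the path. With probability greater than $1-\epsilon/2$, the times $u$ can be taken in a fixed finite set $\mathcal U\subset(0,1/\lambda)$.

Combine this with the invariance principle and Lemma~\ref{nocancel}. We get numbers $L^{0.45}\le e_L=o(\sqrt L)$ and a set $\mathcal E$, of measure at least $1-\epsilon$, on which:
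\begin{itemize}
\item \eqref{mod} holds, and $|U_k|\ge e^{M_k-e_L}$ for all $k=\lfloor uL\rfloor$ with $u\in\mathcal U$;
\item for some subset of these $k$, the intervals $[X_k,M_k]$ are disjoint, shorter than $\epsilon\sqrt L$, and cover $[0,M_{\lfloor L/\lambda\rfloor}]$ up to length $\epsilon\sqrt L$.
\end{itemize}

Suppose that the event of the lemma occurs. Keep the intervals which lie in $[w,M)$ and are longer than $4e_L$. Call them $J_1<\dots<J_q$, with times $0=k_0<k_1<\dots<k_q<n$. Their total length is at least $M-w-3\epsilon\sqrt L-o(\sqrt L)$.

Restart the chain at time $n-k_i$, using primes for the restarted quantities, and put $t'=(t-\theta_{n-k_i})/\Lambda_{n-k_i}$. Both $w$ and $M_{k_{i-1}}$ are at most $X_{k_i}$. So \eqref{fwd} gives
\[
|t'|\ge e^{|J_i|-e_L}-1,\qquad|\theta'_{k_i-k_{i-1}}-t'|\le CL .
\]
Let $k=\lceil L^{0.6}\rceil$. By \eqref{mod}, both $|\theta_k'|$ and $\sum_{l=k}^{k_i-k_{i-1}}\beta^{l-k}|\Lambda_l'|$ are at most $e^{e_L}$. The restarted chain therefore realizes the event of Lemma~\ref{step}, over $k_i-k_{i-1}$ steps, with $r_i=e^{3e_L-\lfloor|J_i|\rfloor}\ge e^{-c_3k}$.

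These blocks of time are disjoint. For prescribed values of the $k_i$ and $\lfloor|J_i|\rfloor$, the Markov property bounds the probability by $\prod Cr_i\le e^{w-M+3\epsilon\sqrt L+o(\sqrt L)}$. The number of prescriptions is polynomial in $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{equal}}

With probability tending to $1$, the point $z$ is $L$-regular, \eqref{mod} holds, and \eqref{lln} holds at $T^nz$ for all $n\le L/\lambda$. In item 4 we require \eqref{lln} for $T'$ too. For $\ell\le L^{0.7}$ all the terms in the proposition are then $O(L^{0.4})$.

Let $\ell\in[L^{0.7},L]$ be an integer and $n=\lfloor\ell/\lambda-L^{0.6}\rfloor$. By \eqref{mod}, we may use $n$ in place of $\lfloor\ell/\lambda\rfloor$. Put $p=T^nz$, $u=\ell-S_na$ and $v=\ell-S_nb$. Then $u,v\sim\lambda L^{0.6}$, $v-u=X_n$, and $|\theta_n|\le CLe^{M_n-X_n}$ along the orbit from $p$ back to $z$.

Let $H=T^{-n}$. By \eqref{dH}, \eqref{grad} and \eqref{mod}, on $B(p,1)$ we have $\|(DH)^{-1}\|\le e^{\lambda n+L^{0.52}}$ and $\|D^2H\|\le e^{-\lambda n+L^{0.52}}$. By Taylor's formula, $\mathcal P:=T^nB(z,e^{-\ell})$ lies between the dilates by $1/4$ and $4$ of the parallelogram
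\[
\mathcal P_0=\{p+(\Delta_1,\Delta_2):\ |\Delta_1|\le e^{-u},\ |\Delta_2+\theta_n\Delta_1|\le e^{-v}\}.
\]
By \eqref{conf},
\[
\Xi(\ell)=S_n(\phi_1+\phi_2)+\mathcal R+O(1),\qquad\mathcal R:=\log\mu(\mathcal P)+\delta_1u+\delta_2v .
\]
It remains to compare $\mathcal R$ with $-Y_n$.

\emph{The case $\B_{a-b}=0$.} Here $X_k$ is bounded and $|\theta_n|\le CL$, so \eqref{lln} gives $\mathcal R=O(L^{0.4})$.

\emph{Item 4.} We have $\theta_n=\theta_*(p)+O(e^{u-v})$. Up to a bounded dilation, we may replace $\theta_n$ by $\theta_*(p)$ in $\mathcal P_0$. If $X_n\le0$, then $\mathcal P_0$ is comparable to $R(p;u,v)$, and $\mathcal R=O(L^{0.4})$. If $X_n\ge0$, it is comparable to the rectangle with parameters $(v,u)$ in the coordinates of $T'$; curvature is negligible because $e^{-2u}\ll e^{-v}$. Then $\log\mu(\mathcal P)=-\delta_1'v-(\delta-\delta_1')u+O(L^{0.4})$, that is, $\mathcal R=-(\delta_1'-\delta_2)X_n+O(L^{0.4})$.

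\emph{The remaining case: lower bound.} The set $\mathcal P$ contains $R(p;u+M_n+2\log L,v+3)$. Hence $\mathcal R\ge-\delta_1M_n-O(L^{0.4})$. Next, \eqref{dH} gives
\[
T^{-n}R(p;u,v-M_n)\subset R(z;\ell-C,\ell-M_n-2\log L).
\]
By the regularity of $z$, we get $\mathcal R\ge-(1-\delta_2)M_n-O(L^{0.4})$.

\emph{The remaining case: upper bound.} This is Marstrand's averaging argument. Let $z\in\mathcal E$, the set of Lemma~\ref{density}. For $0\le w\le\lfloor M_n\rfloor$, let $\mathcal P_w'$ be the part of $\mathcal P$ where $4e^{-u-w-1}<|\Delta_1|\le4e^{-u-w}$, the lower restriction being dropped for the last $w$. This part lies in $R(p;u+w-2,v-M_n+w-2\log L)$. By \eqref{lln}, that rectangle has measure
\[
\exp\big(-\delta_1u-\delta_2v-\delta_1w+\delta_2(M_n-w)+O(L^{0.4})\big).
\]
Prescribe the integer parts of $u,v,M_n$. Up to a bounded dilation, the rectangle then depends only on $p$. Given $p$, the point $z$ is distributed as $p_n$ under $P_p$. Except for the last $w$, a point $p+\Delta$ can lie in $\mathcal P'_w$ only if $|\theta_n+\Delta_2/\Delta_1|\le Ce^w|\Lambda_n|$. By Lemma~\ref{density} and Fubini's theorem, the conditional expectation of $\mu(\mathcal P_w')$, restricted to our events, is at most
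\[
\exp\big(-\delta_1u-\delta_2v-\delta_1w-(1-\delta_2)(M_n-w)+5\epsilon\sqrt L\big).
\]
For the last $w$ this bound is immediate. Apply Markov's inequality with the factor $e^{\epsilon\sqrt L}$, and sum over the polynomially many values of the integer parameters. Outside a set of measure $\epsilon+o(1)$, we obtain $\mathcal R\le-\min(\delta_1,1-\delta_2)M_n+7\epsilon\sqrt L$ for all integers $\ell$ at once. Monotonicity in the radius handles the other $\ell$. \qed

\section{Invariance principle, random change of time}\label{s6}

\subsection{Existence of the limiting distribution}

Formulas \eqref{case1} and \eqref{case2} involve only centred functions, so they show that the local dimension is almost surely $\delta$. For equal exponents the same follows from Lemma~\ref{rect} with $n=n'=\lfloor\ell/\lambda\rfloor$ and $\log K=o(\ell)$. Thus $\delta$ is the Hausdorff dimension of $\mu$.

By \eqref{case1}, \eqref{case2} and Proposition~\ref{equal}, $N_\eps$ is uniformly close, in probability, to a continuous functional of two objects. The first is a finite family of linearly interpolated processes $L^{-1/2}S_{\lfloor Lu\rfloor}\phi$, which converges to the corresponding $\B_\phi$. The second is the pair of time changes $n_i(tL)/L$, which converge almost surely and uniformly to the deterministic functions $t/\lambda_i$. The two objects converge jointly \cite[Theorem 3.9]{Bil}. The continuous mapping theorem gives the limits in the Main Theorem.

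\subsection{The nature of the limit}

Suppose that $Z\equiv0$. In item 1, $Z(1)$ is the sum of $\B_{\phi_1+\phi_2}(1/\lambda_2)$ and an independent variable, so $\B_{\phi_1+\phi_2}=0$. For equal exponents the same conclusion follows from the quadratic variation of $Z$; in item 4 we compute it on an interval where $\B_{a-b}<0$. In item 2, the Brownian motion in the formula vanishes.

In every case $\varphi$ is therefore cohomologous to $-s_1a-s_2b$, with $s_1,s_2\le1$ by Ruelle's inequality and its fibred version. This potential and $-a-b$ both have zero pressure, and $a,b>0$. Hence $s_1=s_2=1$, and $\mu$ is absolutely continuous. Conversely, the absolutely continuous invariant measure has a positive continuous density, so $Z\equiv0$ for it. The Main Theorem is proved.

\begin{proof}[Proof of Corollary~\ref{light}]
Since $\delta=1$, the measure is singular and $\B_{\varphi+b}\ne0$. By the arc-sine law, a Brownian motion stays negative on $[1/\lambda_1,1/\lambda_2]$ with probability $\frac1\pi\arcsin\sqrt{\lambda_2/\lambda_1}$.

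In the example, averaging a solution of \eqref{cohom} over $y$ would give $\bar\theta(4x)=\frac\pi{20}\sin2\pi x+\frac12\bar\theta(x)$. The Fourier coefficient of $\bar\theta$ at $4^k$ would be a fixed nonzero multiple of $2^k$, which is impossible. So the map does not split. Let $o$ be a fixed point. As $t$ goes from $0$ to $\infty$, the entropy for the potential $-t\operatorname{dist}(\cdot,o)$ moves continuously from $\log8$ to $0$. It thus takes the value $\lambda_2=\log2$, while $\lambda_1=\log4$.
\end{proof}

\begin{remark}\label{wiener}
The arXiv version of \cite{LS} describes the limit in item 1 as a Wiener process. For $s\le t$, however, the covariance of $Z(s)$ and $Z(t)$ depends on $t$ through the term $\sigma_{12}\min(s/\lambda_1,t/\lambda_2)$, where $\sigma_{12}=\mathbb E\,\B_{\phi_1}(1)\B_{\phi_2}(1)$. So $Z$ is a Wiener process only if $\sigma_{12}=0$. This does not affect the central limit theorem of \cite{LS}.

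The case $\sigma_{12}\ne0$ occurs. Take $T=(2x,3y)$ and $\varphi=t\cos2\pi x+\varphi'$, where $3e^{\varphi'}=1+\frac12\sin^2\pi x\cos2\pi y$. Then $\psi=t\cos2\pi x$ up to a constant, and $\sigma_{12}=t\frac d{dt}\int\varphi'd\mu$. The integral equals $h_\nu-h$. It exceeds $-\log3$ at $t=0$ and tends to $-\log3$ as $t\to\infty$.
\end{remark}

\section{Generalizations, counterexamples and open questions}\label{s7}

\subsection{Higher dimension}

The following statement contains the setting of \cite{LS} in every dimension.

\begin{theorem}
Let $T=(f_1(x_1),\dots,f_d(x_1,\dots,x_d))$ be a $C^2$ expanding map of $\T^d$, and let $\mu$ be the equilibrium state of a H\"older potential. Put $\lambda_i=\int\log|\partial_if_i|\,d\mu$. Assume that $\max(\lambda_1,\lambda_2)<\lambda_3<\dots<\lambda_d$, and that the factor on $\T^2$ satisfies the hypothesis of the Main Theorem, with limit $Z$. Then $N_\eps$ converges to $Z(t)+\sum_{i\ge3}\B_{\phi_i}(t/\lambda_i)$ for some H\"older functions $\phi_i$.
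\end{theorem}
\begin{proof}
Write $T=(f,g)$ on $\T^{d-1}\times\T$, and define $b,\nu,\psi$ as before. Let $n$ be the largest integer with $S_nb\le\ell$. The matrix $Df$ is triangular and its diagonal exponents are smaller than $\lambda_d$. So for almost every $z=(x,y)$, bounded distortion gives $\|Df^k\|\le C(z)e^{S_kb(z)-ck}$ on $f^{-k}B(f^kx,1)$.

Let $y'$ be the last coordinate of $T^nz$. It follows that $f^nB(x,e^{-\ell})$ has bounded diameter, and that
\[
T^{-n}\big(f^nB(x,e^{-\ell})\times[y'-1,y'+1]\big)
\]
lies between two balls centred at $z$ with radii $C(z)^{\pm1}e^{-\ell}$. By \eqref{conf} for $\mu$ and for $\nu$, its measure is comparable to $e^{S_n(\varphi-\psi)}\nu(B(x,e^{-\ell}))$. By Lemma~\ref{cover} and Borel--Cantelli, almost surely
\[
\Xi_\mu(\ell)=\Xi_\nu(\ell)+S_n\phi_d+O(\log\ell),\qquad\phi_d=\varphi-\psi+\frac{h-h_\nu}{\lambda_d}\,b .
\]
We descend to $\T^2$ by induction and conclude as in Section~\ref{s6}.
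\end{proof}

\subsection{Exceptional maps}

The proof of Theorem~\ref{norate} uses a Baire argument between resonant and typical projections, in the spirit of \cite{NPS}.

\begin{proof}[Proof of Theorem~\ref{norate}]
The function $y+sx$ is doubled by $T_s$. Let $\Theta$ be the bi-H\"older conjugacy with $\Theta\circ f=2\Theta$ and $\Theta-\mathrm{id}$ periodic. Then
\[
\Phi_s(x,y)=\big(\Theta(x),\ y+sx-s\Theta(x)\big)
\]
conjugates $T_s$ to the doubling map of $\T^2$. For that map, let $\mu_*$ be the equilibrium state of $-t\operatorname{dist}(\cdot,0)$, and put $\mu_s=(\Phi_s^{-1})_*\mu_*$. Since $f'(0)>2$, we can fix $t$ so large that $h<\lambda_2=\log2<\lambda_1$. These numbers do not depend on $s$. The measure $\mu_*$ has exact dimension $d_*=h/\log2<1$.

View $\xi_s(\ell)=-\log\mu_s(B(z,e^{-\ell}))$ as a function of $\Phi_s(z)$, which has law $\mu_*$. The map $\Phi_s$ sends a ball of radius $r$ into a strip on which $y+sx$ varies by $O(r)$. By Marstrand's theorem for measures \cite{HK}, almost every projection of a planar measure of exact dimension $d_*\le1$ has local dimension $d_*$ almost everywhere. So for Lebesgue almost every $s$, $\liminf\xi_s(\ell)/\ell\ge d_*$ almost surely.

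For rational $s$, the lines $y+sx=\mathrm{const}$ are closed and item 4 applies. Let $h'$ be the base entropy of the second skew product; $h'<h$ by Lemma~\ref{proj}. Then almost surely
\[
\xi_s(\ell)/\ell\longrightarrow h'/\lambda_2+(h-h')/\lambda_1<d_* .
\]

The map $\Phi_s^{-1}$ is continuous in $s$ for the uniform norm. So, given $s_0$ and $\ell$, we have $\xi_{s_0}(\ell-1)\le\xi_s(\ell)\le\xi_{s_0}(\ell+1)$ for $s$ near $s_0$. For each $k$, the two sets
\begin{gather*}
\{s:\ \exists\ell\ge k,\ \mu_*(\xi_s(\ell)>(d_*-1/k)\ell)>1/2\},\\
\{s:\ \exists\ell\ge k,\ \mu_*(\xi_s(\ell)<d_*\ell-k\varkappa(\ell))>1/2\}
\end{gather*}
therefore have dense interior. Let $s$ belong to all of them, and suppose that $(\delta\ell-\xi_s(\ell))/\varkappa(\ell)$ is tight. The first family forces $\delta\ge d_*$, and the second then contradicts tightness.
\end{proof}

\subsection{Axiom A diffeomorphisms}

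The conjecture in \cite{LS} predicts that $N_\eps$ converges to a multiple of the Wiener process for every Axiom A diffeomorphism and every H\"older potential. The phenomenon in item 4 yields a counterexample.

\begin{theorem}
There are an Axiom A diffeomorphism of $\mathbb S^2\times\mathbb S^2$ and a H\"older potential with a unique equilibrium state, for which $N_\eps(1)$ converges to a law with negative mean.
\end{theorem}
\begin{proof}
Take a Smale diffeomorphism of the sphere whose horseshoe is affine, with two branches of expansion $3$ and $4$ and contraction $1/3$. Consider its product with itself. On the product of the horseshoes, let $\mu$ be the Bernoulli measure with weights $p_{00}=p_{11}=1/3$ and $p_{01}=p_{10}=1/6$. It is the unique equilibrium state of a smooth extension of $\log p_{i_0j_0}$ which is very negative on the other basic sets.

Let $n$ and $n'$ be the times at which the two expansions reach $e^\ell$. Both marginals of $(p_{ij})$ are uniform, so
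\[
\log\mu(B(z,e^{-\ell}))=\sum_{-\ell/\log3\le k<\min(n,n')}\log p_{i_kj_k}-|n-n'|\log2+O(1).
\]
Write $2\min(n,n')=n+n'-|n-n'|$. By Donsker's theorem, $N_\eps(1)$ converges to $G-(\log2-h/2)|G'|$, where $(G,G')$ is a centred Gaussian vector and $G'$ is the limit of $(n-n')/\sqrt\ell$. The variable $G'$ is nondegenerate, and $h<2\log2$.
\end{proof}

\subsection{Open questions}

We have not treated exceptional maps with $\lambda_1=\lambda_2$. For $d\ge3$, we do not know which irreducibility condition would allow an arbitrary order of the exponents.

We expect item 2 to hold for expanding maps of $\T^2$ with a non-integrable dominated splitting and no skew product structure. The weak unstable direction is then only H\"older in general, so Lemma~\ref{dolgo} does not apply as it stands. Finally, our examples say nothing about the special case of the conjecture of \cite{LS} concerning SRB measures of Anosov diffeomorphisms.

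\end{document}
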